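\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NM}{N_{\rm Mn}}

\begin{document}
\title{Self-sustained reversal of the spin current in paramagnetic multiple quantum wells without negative differential conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze sequential tunneling through $N$ dc-biased, Mn-doped II--VI quantum wells with normal contacts, taking into account that electron spin flips transfer angular momentum to the Mn ions. This feedback destabilizes the unpolarized state on the rising flank of the tunneling resonance, in a window that we obtain in closed form. For every $N\ge2$ we prove that, near threshold and for moderate exchange splitting, there is a stable oscillation in which the magnetization and the spin current reverse every half period. For weak spin loss we obtain global results at finite splitting: no stable stationary state exists for even $N$, and for $N=2$ every nonstationary solution tends to a reversing cycle. We give a lower bound on the collector polarization that approaches 100\% in an idealized limit. The oscillator needs no negative differential conductance, no field domains, no ferromagnetism and no field-induced splitting.
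\end{abstract}

\maketitle

\section{Introduction}

A device that converts a dc voltage into an alternating spin current would be a useful source for spin electronics. II--VI quantum wells doped with Mn are natural candidates. They are paramagnetic, but a modest Mn polarization splits their subbands by several meV, and resonant tunneling is very sensitive to such shifts.\cite{san01}

B\'ejar, S\'anchez, Platero and MacDonald\cite{bej03} found numerically that a 50-well structure of this kind carries self-sustained spin-polarized current oscillations. A magnetic field fixes the splitting. Negative differential conductance (NDC) drives a domain wall through the sample,\cite{bon05} and the wall modulates the polarization of a magnetic well without changing its sign. Bonilla {\it et al.}\cite{bon07} reduced the number of wells to four, and the phase diagram was mapped in Ref.~\onlinecite{esc09}. Coherent THz oscillations have been predicted in a paramagnetic resonant tunneling diode, again in the NDC region and in fields of several tesla.\cite{woj12}

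The closest earlier work is by Ertler, P\"otz and Fabian.\cite{ert08,ert10} They let the splitting evolve in time and found numerically that spin transfer between two {\it ferromagnetic} wells of a four-well structure reverses the collector polarization periodically. In their model the splitting is sustained by the mean exchange field of the carriers. That field is negligible in n-doped II--VI wells, where it gives Curie temperatures in the mK range.

We show that paramagnetic wells can reverse the spin current by themselves, with every barrier at positive differential conductance, and that two wells suffice. The ingredient added to the model of Refs.~\onlinecite{bej03,bon07} is conservation of angular momentum. The fast electron spin flips in a magnetic well are flip-flops with Mn ions, so a spin current polarizes those ions. This dynamic polarization is the analogue of the Overhauser effect, whose feedback is known to cause nuclear self-polarization\cite{dya72,rud07} and nuclear oscillations in quantum dots.\cite{rud13} Amplification of spin by an unpolarized current has also been predicted inside Gunn domains.\cite{qi06} The coupling between wells that we obtain is nonreciprocal in the sense of Refs.~\onlinecite{fru21,han25}.

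Section II defines the model and reduces it to an equation for the Mn polarizations. Section III states and proves the results and estimates the scales involved. Section IV concludes. All results are analytical.

\section{Model}

The model combines (i) spin-conserving sequential tunneling, (ii) Hartree electrostatics, (iii) a mean-field exchange splitting, (iv) electron--Mn flip-flops, and (v) loss of spin to the lattice. As in Ref.~\onlinecite{bej03}, spins are collinear, each well is uniform in its plane, and the electrons are at the lattice temperature $T$. We set $k_B=1$.

The wells $i=1,\dots,N$ are identical. Each has donor sheet density $N_w$ and a sheet density $\NM$ of spins $S=5/2$, with polarization $m_i\in(-1,1)$. Subbands of spin $\sigma=\pm1$ are shifted by $-\sigma\Delta m_i/2$, where $\Delta$ is the splitting at saturation. The densities are
\[
n_i^\sigma=\nu_0T\ln\big[1+e^{(\mu_i^\sigma+\sigma\Delta m_i/2)/T}\big],
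\]
where $\nu_0$ is the density of states per spin and $\mu_i^\sigma$ is measured from the unsplit subband edge. We write $n_i=n_i^\uparrow+n_i^\downarrow$, $s_i=n_i^\uparrow-n_i^\downarrow$ and $\delta\mu_i=\mu_i^\uparrow-\mu_i^\downarrow$. The contacts $i=0,N+1$ are normal, with $m_i=0$ and $n_i^\sigma=N_w/2$.\cite{bon07}

Let $v_i$ be the drop in electron energy across the barrier between $i$ and $i+1$. The particle fluxes and the electrostatics are
\begin{gather}
I_i^\sigma=n_i^\sigma\,w(v_i+\sigma d_i),\quad d_i=\tfrac12\Delta(m_{i+1}-m_i),\label{flux}\\
n_i=N_w+C(v_i-v_{i-1}),\quad \sum_{i=0}^Nv_i=(N+1)\bar v=eV.\label{poisson}
\end{gather}
Here $w$ is the tunneling rate and $e^2C$ is the capacitance per area of one period. Equation~(\ref{flux}) is the current of Ref.~\onlinecite{bon07} at high bias, where back tunneling is exponentially small. We neglect the energy dependence of its transmission prefactor. The bias is on the rising flank of the intersubband resonance:
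\begin{equation}
w>0,\quad w'>0\quad\text{for }|v-\bar v|\le3\Delta.\label{flank}
\end{equation}
Otherwise $w$ is any smooth function.

The Mn spins have level populations proportional to $e^{XS_z}$, where $X(m)$ is defined by $m=B_S(SX)$ and $B_S$ is the Brillouin function. The function $X$ is odd, convex on $[0,1)$, and diverges at $m=1$. The Mn level spacing is $z_i=g_{\rm Mn}\mu_BB+\Delta s_i/(2S\NM)$. A flip-flop turns an up electron down and raises one Mn spin by one unit, releasing the free energy $\delta\mu_i+z_i-TX(m_i)$. By detailed balance the net rate vanishes with this quantity, and we take
\begin{gather}
R_i=\frac{\nu_0}{\tau_{\rm sf}}\big[\delta\mu_i+z_i-TX(m_i)\big],\label{R}\\
\dot n_i^\sigma=I_{i-1}^\sigma-I_i^\sigma-\sigma R_i-\sigma\frac{\nu_0\delta\mu_i}{\tau_e},\label{cont}\\
\dot m_i=\frac{R_i}{S\NM}-\frac{m_i-B_S(Sz_i/T)}{\tau_L}.\label{mn}
\end{gather}
The time $\tau_e$ describes electron spin relaxation not involving Mn, and $\tau_L$ is the Mn spin-lattice time. Only the zero of $R_i$ and the sign of its slope will matter. For $\tau_L\to0$ the Mn spins stay in equilibrium, and Eq.~(\ref{R}) becomes the relaxation law of Ref.~\onlinecite{bej03}. In dilute (Zn,Mn)Se, however, $\tau_L$ can be far longer than the tunneling time.\cite{kne06}

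Define $\bar w=w(\bar v)$, $E_F=N_w/2\nu_0$ and $E_*=E_F/(1-e^{-E_F/T})$. The four ratios
\begin{equation}
\bar w\tau_{\rm sf},\quad \frac{CE_*}{N_w},\quad \frac{N_w}{\NM},\quad \frac{g_{\rm Mn}\mu_BB}{\Delta}\label{small}
\end{equation}
are small in the structures of interest. We first set them to zero, and restore them in Theorem~4. Then $n_i=N_w$, $\delta\mu_i=TX(m_i)$, and all barriers carry the same total flux $I$.

The electron polarization $P_i=s_i/N_w$ is now a function of $m_i$, which we write as $P=\tanh A(m)$. It depends on $m$ through $u=\Delta m+TX(m)$. Inverting the Fermi densities gives
\begin{equation}
\frac{du}{dA}=2T+E_F(1-P^2)\sum_\sigma f\Big(\frac{E_F(1+\sigma P)}{T}\Big),\label{dudA}
\end{equation}
with $f(t)=(1-e^{-t})^{-1}-t^{-1}$. This $f$ is positive, increasing and concave, since $2f(t)-1$ is the Langevin function of $t/2$. Hence $du/dA$ decreases from $2E_*$ to $2T$ as $P$ goes from 0 to 1. It follows that $A(m)$ is odd, convex on $[0,1)$, divergent at $m=1$, and
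\begin{equation}
A'(m)\ge A'(0)=\varepsilon(1+\theta),\qquad |A|\le |u|/2T,\label{Aprop}
\end{equation}
where $\varepsilon=\Delta/2E_*$ and $\theta=3T/[(S+1)\Delta]$.

Eliminating $R_i$ between Eqs.~(\ref{cont}) and (\ref{mn}) gives the reduced equation
\begin{gather}
\dot m_i=\frac{I\,(\tanh\xi_{i-1}-\tanh\xi_i)}{2S\NM}
-\frac{\nu_0TX(m_i)}{S\NM\tau_e}-\frac{m_i}{\tau_L},\label{red}\\
\xi_i=A(m_i)+\frac12\ln\frac{w(v_i+d_i)}{w(v_i-d_i)}.\label{xi}
\end{gather}
The polarization of the current through barrier $i$ is $\tanh\xi_i$, so that of the collector current is $\tanh\xi_N$.

To see that Eq.~(\ref{red}) is closed, extend $\ln w$ smoothly outside the interval (\ref{flank}), with the same bounds on its slope. Each $v_i$ is then an increasing function of $I$, and the bias condition fixes $I$ and the $v_i$ as smooth even functions of $m=(m_1,\dots,m_N)$. The extension is never used. Indeed, write $I=N_ww(v)$. Since $I/N_w$ is a weighted mean of $w(v_i\pm d_i)$, we have $|v_i-v|\le|d_i|<\Delta$. Averaging over $i$ gives $|\bar v-v|<\Delta$, so $|v_i\pm d_i-\bar v|<3\Delta$. Thus both spin channels of every barrier always have positive differential conductance.

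\section{Results}

The control parameter is the logarithmic slope $b=E_*w'(\bar v)/\bar w$ of the resonance. The rate scale and the dimensionless losses are
\[
\Gamma=\frac{\varepsilon N_w\bar w}{2S\NM},\quad
\lambda=\frac{4\nu_0E_*}{N_w\bar w\tau_e},\quad
\kappa=\frac1{\Gamma\tau_L}.
\]
We abbreviate
\[
\ell=\lambda\theta+\kappa,\quad a=1+\theta-b,\quad G=b-a-\ell,\quad q=a/b.
\]

\medskip\noindent{\bf Theorem 1 (instability).}
{\it The linearization of Eq.~(\ref{red}) at $m=0$ has the eigenvalues}
\begin{equation}
\Gamma\Big[G+2\ii\sqrt{ab}\,\cos\frac{\pi l}{N+1}\Big],\quad l=1,\dots,N.\label{spec}
\end{equation}
{\it In the window}
\begin{equation}
\tfrac12(1+\theta+\ell)<b<1+\theta\label{window}
\end{equation}
{\it all of them have real part $\Gamma G>0$, so the unpolarized state is a repeller.}

\smallskip\noindent{\it Proof.}
Since $I$ and $v_i$ are even, they do not change to first order. Equations~(\ref{Aprop}) and (\ref{xi}) give $\xi_i=\varepsilon(am_i+bm_{i+1})$, and therefore
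\begin{equation}
\Gamma^{-1}\dot m_i=am_{i-1}+Gm_i-bm_{i+1}.\label{lin}
\end{equation}
This tridiagonal Toeplitz matrix has the spectrum (\ref{spec}). The window is $G>0$, $a>0$. \hfill$\Box$

\smallskip
The mechanism is a sign difference between charge and spin. Accumulated charge raises the levels of a well. On the rising flank this speeds up escape and slows down entry, so the charge relaxes. Accumulated spin polarizes the Mn ions and {\it lowers} the level of the majority species, so that species accumulates further. Moreover, the two couplings in Eq.~(\ref{lin}) have opposite signs. Each well aligns its downstream neighbor and antialigns its upstream neighbor, and this produces oscillation.

For a Lorentzian of half width $\gamma$, the largest value of $b$ is $E_*/\gamma$. The threshold can therefore be reached by tuning the bias whenever $\ell<1+\theta$ and $2E_*>(1+\theta+\ell)\gamma$. For $N=1$, Eq.~(\ref{red}) is scalar and cannot oscillate.

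We turn to the nonlinear dynamics, first at arbitrary $\varepsilon$. Let $b_{\max}$ be the maximum of $E_*w'/w$ on the interval (\ref{flank}).

\medskip\noindent{\bf Theorem 2 (global behavior).}
{\it Let $\lambda=\kappa=0$ and $(1+\theta)/2<b\le b_{\max}<1+\theta$.}

{\it (a) For even $N$, the only stationary state of Eq.~(\ref{red}) is $m=0$, and no other solution converges as $t\to\infty$.}

{\it (b) For $N=2$, every nonzero solution tends to a periodic orbit. Every periodic orbit satisfies $m(t+t_p/2)=-m(t)$, where $t_p$ is its period. The collector spin current reverses, and the charge current repeats, every half period.}

{\it (c) Let $N=2$ and $w\propto e^{v/U}$ on the interval (\ref{flank}). Put $\beta=\Delta/2U$, and let $m_*$ be the positive root of $A(m)=2\beta m$. On every periodic orbit,}
\begin{equation}
\max m_1\ge m_*,\qquad \max\tanh\xi_2\ge\tanh(q^{3/2}\beta m_*).\label{amp}
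\end{equation}

\noindent{\it Proof.}
Equation~(\ref{xi}) gives $|\xi_i-A(m_i)|<2\varepsilon b_{\max}$. Choose $0=\hat m_0<\hat m_1<\dots<\hat m_N<1$ with $A(\hat m_i)>A(\hat m_{i-1})+4\varepsilon b_{\max}$. On the face $m_i=\hat m_i$ of the box $\{|m_j|\le\hat m_j\}$ we have $\xi_i>\xi_{i-1}$, so the flow points inward. The opposite face follows by symmetry. Since $A$ diverges, every initial state lies in such a box.

(a) In a stationary state $I^\uparrow$ and $I^\downarrow$ are each the same at all barriers. Let $W$ be the inverse of $w$. Equation~(\ref{flux}) gives $m_{i+1}=\mathcal T(m_i)$ for $i=0,\dots,N$, where
\[
\mathcal T(m)=m+\frac1\Delta\Big[W\Big(\frac{I^\uparrow}{n^\uparrow(m)}\Big)-W\Big(\frac{I^\downarrow}{n^\downarrow(m)}\Big)\Big].
\]
Let $b_\sigma\le b_{\max}$ be the value of $E_*w'/w$ at $W(I^\sigma/n^\sigma)$. Using $d\ln n^\sigma/dm=\sigma(1-\sigma P)A'$ and Eq.~(\ref{Aprop}),
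\[
\mathcal T'=1-\frac{A'}{2\varepsilon}\Big[\frac{1-P}{b_\uparrow}+\frac{1+P}{b_\downarrow}\Big]
\le1-\frac{1+\theta}{b_{\max}}<0.
\]
A decreasing map has periodic orbits only of period 1 or 2, because its second iterate is increasing. The contacts impose $m_0=m_{N+1}=0$, so the period divides the odd number $N+1$. Hence all $m_i$ vanish. A convergent solution must then tend to $m=0$, and by Theorem~1 no nonzero solution does.

(b) The limit set of a nonzero solution is compact and contains no stationary point. By the Poincar\'e--Bendixson theorem it is a periodic orbit. Any periodic orbit encloses a stationary point, which must be the origin. Its image under $m\to-m$ is also an orbit, encloses the origin and has the same area. Two distinct such orbits would be nested, so the two coincide. The symmetry thus acts as a time shift, and being a nontrivial involution it is the shift by $t_p/2$. Finally $I$ is even and $\xi_2$ is odd in $m$. By Eqs.~(\ref{Aprop}) and (\ref{xi}), $\xi_2/m_2\ge\varepsilon(1+\theta-b_{\max})>0$, so the spin current has the sign of $m_2$.

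(c) Put $\Phi(m)=A(m)-\beta m$ and $g(m)=\beta m-\Phi(m)$. Since $\beta=\varepsilon b$ and $A$ is convex,
\begin{equation}
q\beta m\le\Phi(m)<\beta m\quad\text{for }0<m<m_*.\label{Phi}
\end{equation}
With $\Phi_i=\Phi(m_i)$ and $g_i=g(m_i)$, we have $\xi_0=\beta m_1$, $\xi_1=\Phi_1+\beta m_2$ and $\xi_2=\Phi_2$. Define $H=H_1(m_1)+H_2(m_2)$ by $H_1(0)=H_2(0)=0$ and
\[
H_1'=\sinh\Phi\,\cosh\beta m,\qquad H_2'=\sinh\beta m\,\cosh\Phi.
\]
Apply $\tanh x-\tanh y=\sinh(x-y)/(\cosh x\cosh y)$ to Eq.~(\ref{red}). Up to the positive factor $I/(2S\NM\cosh\xi_1)$, $\dot H$ equals
\begin{multline*}
\sinh\Phi_1\,[\sinh(g_1-\beta m_2)+\sinh\beta m_2]\\
+\sinh\beta m_2\,[\sinh(\Phi_1+g_2)-\sinh\Phi_1].
\end{multline*}
The two brackets have the signs of $g_1$ and $g_2$. So $\dot H>0$ in the square $|m_1|,|m_2|<m_*$, except at the origin.

By Eq.~(\ref{Phi}), the ratio $H_1'/H_2'=\tanh\Phi/\tanh\beta m$ lies in $[q,1)$ on $(0,m_*)$. Thus $H_*=H_1(m_*)$ obeys $qH_2(m_*)\le H_*<H_2(m_*)$, and the set $H<H_*$ lies inside the square. At the minimum of $H$ on a periodic orbit $\dot H=0$, so $H\ge H_*$ on the whole orbit.

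The orbit crosses both positive half axes. At $m_2=0$ this gives $m_1\ge m_*$. At $m_1=0$ it gives $H_2(m_2)\ge qH_2(m_*)$. Since $H_2(m)/m^2$ increases for $m>0$, we get $m_2\ge\sqrt q\,m_*$. Then $\xi_2\ge\Phi(\sqrt q\,m_*)\ge q^{3/2}\beta m_*$. \hfill$\Box$

\smallskip
The bound (\ref{amp}) can approach 100\%. Fix $E_*<U<2T$, which is possible for $E_F\le1.5\,T$, and let $\Delta\to\infty$. Then $\theta\to0$, the slope $b=E_*/U$ lies in $(1/2,1)$, and $q\to U/E_*-1>0$. Equation~(\ref{Aprop}) gives $X(m_*)/m_*\ge\Delta(2/U-1/T)$, so $m_*\to1$ and $\beta m_*\to\infty$. This limit is idealized, because the flank must be exponential over a range $6\Delta$. It shows that the mechanism itself sets no ceiling on the amplitude.

We next allow any number of wells and finite losses. All modes (\ref{spec}) become unstable together, so the ordinary Hopf theorem does not decide the outcome for $N>2$. Put $L=N+1$ and
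\[
\psi_{lj}=\sqrt{\frac2L}\sin\frac{\pi lj}{L},\qquad Z_l=\sum_{j=1}^Nq^j\psi_{1j}^2\psi_{lj}^2.
\]
Write $X(m)/X'(0)=m+\tilde h(m)$. Then $\tilde h=h_3m^3+O(m^5)$, with $h_3=111/245$ for $S=5/2$. Let $\chi=\theta(1+\lambda)h_3$.

\medskip\noindent{\bf Theorem 3 (stable wave).}
{\it Fix $N\ge2$, $\theta>0$ and $\lambda,\kappa\ge0$ with $\ell<1+\theta$. For every sufficiently small $G>0$, and then all sufficiently small $\varepsilon$, Eq.~(\ref{red}) has an exponentially stable periodic orbit with $m(t+t_p/2)=-m(t)$. As $\varepsilon\to0$ it tends to}
\begin{gather}
m_j=2\sqrt{\frac{G}{3\chi Z_1}}\;q^{j/2}\psi_{1j}\cos\Big(\Omega t-\frac{\pi j}2\Big)+O(G^{3/2}),\nonumber\\
\Omega=2\Gamma\sqrt{ab}\,\cos\frac{\pi}{N+1}\,[1+O(G)].\label{wave}
\end{gather}
{\it Here $\varepsilon\to0$ is taken with $w/\bar w$ a fixed function of $(v-\bar v)/E_*$.}

\smallskip\noindent{\it Proof.}
The properties of $f$ give $du/dA=2E_*[1+O(P)]$, uniformly in $T$. Also $v_i-\bar v$ and its derivatives in $m$ are $O(\Delta)$. Hence, as $\varepsilon\to0$, Eq.~(\ref{red}) converges in $C^1$ on compact sets to
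\begin{multline}
\Gamma^{-1}\dot m_j=am_{j-1}+Gm_j-bm_{j+1}\\
+\theta\big[\tilde h(m_{j-1})-(1+\lambda)\tilde h(m_j)\big].\label{lim}
\end{multline}
An exponentially stable cycle persists under such perturbations. It is locally unique, so it also keeps its symmetry. It suffices to treat Eq.~(\ref{lim}).

Set $m_j=\sqrt G\,q^{j/2}y_j$ and $\eta=G/\sqrt{ab}$, and measure time in units of $(\Gamma\sqrt{ab})^{-1}$. Then
\begin{gather*}
\dot y=Ky+\eta F(y)+O(\eta^2),\qquad (Ky)_j=y_{j-1}-y_{j+1},\\
F_j=y_j-\chi q^jy_j^3+\theta h_3q^{j-3/2}y_{j-1}^3,
\end{gather*}
where $q$ may be given its threshold value, which lies in $(0,1]$. The matrix $K$ has orthonormal eigenvectors $e^{(l)}_j=(-\ii)^j\psi_{lj}$ with eigenvalues $\ii\omega_l$, where $\omega_l=2\cos(\pi l/L)$. A real matrix that couples only neighboring sites has a purely imaginary expectation value in each $e^{(l)}$. The last term of $F$ therefore affects only frequencies at first order.

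{\it Existence.} Seek $y(\varphi)$, with $\varphi=(\omega_1+\eta\nu)t$, containing only odd harmonics. Because $|\omega_l|\le\omega_1$, the kernel of $\omega_1\partial_\varphi-K$ on such functions is spanned by $e^{\ii\varphi}e^{(1)}$ and its conjugate. We apply Lyapunov--Schmidt reduction with $y=\rho e^{\ii\varphi}e^{(1)}+{\rm c.c.}+O(\eta)$ and $\rho>0$. The first harmonic of $y_j^3$ is $3\rho^3\psi_{1j}^2e^{(1)}_j$, so the solvability condition is
\[
\ii\nu=1-3\chi Z_1\rho^2+\ii r\rho^2+O(\eta),
\]
with a real constant $r$. At $\eta=0$ it has a nondegenerate root $(\rho,\nu)$ with $\rho^2=1/(3\chi Z_1)$. The implicit function theorem gives the orbit (\ref{wave}).

{\it Stability.} The variational equation has period $t_p/2$. At $\eta=0$ its multipliers over that time are $e^{\ii\pi\omega_l/\omega_1}$, which are simple for $2\le l\le N-1$. The time average of $y_j^2$ is $2\rho^2\psi_{1j}^2$. First-order perturbation theory then gives Floquet exponents with real parts
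\begin{equation}
\eta(1-6\chi\rho^2Z_l)=\eta(1-2Z_l/Z_1),\label{floq}
\end{equation}
up to $O(\eta^2)$. By Liouville's formula, the real parts of all $N$ exponents add up to the mean trace, which is the sum of (\ref{floq}) over $l=1,\dots,N$. Since $Z_N=Z_1$, the two remaining exponents add up to $-2\eta+O(\eta^2)$. One of them is the zero exponent of time translation, so the other is negative.

It remains to prove $2Z_l>Z_1$ for $2\le l\le N-1$, in which case $L\ge4$. For $q=1$, $Z_l=1/L$ and $Z_1=3/2L$. For $q<1$, put $\alpha=2\pi/L$, $Q=(1+q^2)/2q>1$ and $p(x)=1/(Q-\cos x)$. For any multiple $x$ of $\alpha$,
\[
\sum_{j=0}^Nq^j\cos jx=(1-q^L)\Big[\frac12+\frac{1-q^2}{4q}\,p(x)\Big].
\]
Insert this into $L^2Z_l=\sum_jq^j(1-\cos j\alpha)(1-\cos jl\alpha)$. The constant terms cancel, and $2Z_l-Z_1$ is a positive multiple of
\[
\Sigma=\tfrac12[p(0)-p(2\alpha)]+p(l\alpha+\alpha)+p(l\alpha-\alpha)-2p(l\alpha).
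\]
Let $c_l=\cos l\alpha$, so that $c_l<c_1$ and $0\le c_1<1$. With $D(c)=Q^2-2Qcc_1+c^2+c_1^2-1$,
\[
\frac{\Sigma}{1-c_1}=\frac{1+c_1}{D(c_1)}+\frac{2(1+c_1-Qc_l-c_l^2)}{(Q-c_l)D(c_l)}.
\]
Now $D(c_1)=(Q-1)(Q-\cos2\alpha)>0$, and
\[
D(c_l)-D(c_1)=(c_1-c_l)(2Qc_1-c_1-c_l)>0.
\]
Replacing $D(c_1)$ by $D(c_l)$ strictly lowers the right side. Over the positive denominator $(Q-c_l)D(c_l)$, the numerator becomes
\begin{align*}
&Q(1+c_1-2c_l)+(1+c_1)(2-c_l)-2c_l^2\\
&\quad\ge(1+c_1)(3-c_l)-2c_l(1+c_l)\ge3(1-c_l^2)\ge0.
\end{align*}
Here we used $Q>1$ and then $c_1>c_l$. Thus $\Sigma>0$. \hfill$\Box$

\smallskip
Equation~(\ref{wave}) is a magnetization wave that travels toward the collector with a wavelength of four wells. To leading order the collector polarization is $\varepsilon am_N(t)$, which alternates with zero mean. The charge current is modulated only at second order in the amplitude.

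Finally, we return to the unreduced equations.

\medskip\noindent{\bf Theorem 4 (full model).}
{\it Fix a trapping box as in the proof of Theorem~2. Take $B$ and $N_w/\NM$ small enough, at fixed $\Delta$ and $\kappa$. Then take $C$ and $\tau_{\rm sf}$ small enough, at fixed ratio. Equations~(\ref{flux})--(\ref{mn}) then have an attracting $N$-dimensional invariant manifold over the box, on which the vector field is arbitrarily $C^1$-close to Eq.~(\ref{red}). In particular:}

{\it (a) The cycle of Theorem~3 persists as a stable periodic solution that reverses the spin current.}

{\it (b) Under the slope conditions of Theorem~2, with $N$ even and $\lambda,\kappa$ small enough, the manifold contains exactly one stationary state, and it repels within the manifold. For $N=2$, every solution starting near the manifold and off the stable set of that state tends to a periodic orbit that reverses the spin current. For an exponential flank, the bounds (\ref{amp}) hold in both directions with arbitrarily small error.}

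\smallskip\noindent{\it Proof.}
Use the variables $M_i=m_i+s_i/(2S\NM)$, $s_i$ and $v_i$. The equation for $M_i$ does not contain $R_i$. Equations~(\ref{poisson}) and (\ref{cont}) give $C\dot v_i=\bar I-I_i$, where $I_i=\sum_\sigma I_i^\sigma$ and $\bar I$ is the mean of the $I_i$. Put $(C,\tau_{\rm sf})=\delta\,(C_1,\tau_1)$ and $t'=t/\delta$. At $\delta=0$, $M$ is frozen, $n_i=N_w$, and
\begin{gather*}
\frac{ds_i}{dt'}=-\frac{2\nu_0}{\tau_1}\big[\delta\mu_i+z_i-TX(m_i)\big],\\
C_1\frac{dv_i}{dt'}=\bar I-I_i.
\end{gather*}
The first equation does not contain $v$. The derivative of its bracket with respect to $s_i$ is $du/ds+O(1/\NM)>0$, so its zero is linearly stable. In the second equation, a perturbation $x$ with $\sum_ix_i=0$ obeys
\[
\frac{C_1}2\frac{d|x|^2}{dt'}=-\sum_i\frac{\partial I_i}{\partial v_i}\,x_i^2<0
\]
by Eq.~(\ref{flank}). The fast Jacobian is block triangular, so all its eigenvalues have negative real parts.

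Fenichel's theorem\cite{fen79} states that a compact manifold of fast equilibria with this property persists for small $\delta$ as a locally invariant manifold. The slow vector field converges in $C^1$ as $\delta\to0$, and nearby solutions approach solutions on the manifold exponentially. In time units of $1/\Gamma$, the slow field at $\delta=0$ tends in $C^1$ to Eq.~(\ref{red}) as $B\to0$ and $\NM\to\infty$. The box remains trapping. This proves the first claim and (a).

Small losses are a further $C^1$-small perturbation. The origin is a nondegenerate repeller, and outside a neighborhood of it the field is bounded away from zero on the box. Uniqueness and repulsion therefore persist. For $N=2$ the Poincar\'e--Bendixson theorem applies on the manifold. A small fixed ellipse around the origin is still crossed outward, so every cycle encloses it and the spin current takes both signs. For the exponential flank, $\dot H>0$ persists on any compact subset of $0<H<H_*$, which gives the bounds. \hfill$\Box$

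\smallskip
To indicate the scales, take 10-nm wells with 0.5\% Mn, for which $\Delta\simeq3.25$~meV and $\NM\simeq1.1\times10^{14}$~cm$^{-2}$. Let $N_w=4\times10^{11}$~cm$^{-2}$ and the effective mass be $0.16m_0$, so that $E_*\simeq6$~meV. At 4.2~K, $\theta\simeq0.095$. Assume $\bar w=2\times10^9$~s$^{-1}$ (about 130~A/cm$^2$), $\tau_e=1$~ns and $\tau_L=100~\mu$s. Then $\Gamma\simeq4\times10^5$~s$^{-1}$ and $\ell\simeq0.12$, and the window (\ref{window}) is $0.61<b<1.09$.

A Lorentzian with $\gamma=6$~meV, biased 12~meV below its peak, satisfies Eq.~(\ref{flank}) with $b=0.8$ and $b_{\max}=1$. For two wells, Eq.~(\ref{spec}) gives a frequency of about 30~kHz. With a 15-nm period, $\tau_{\rm sf}\le100$~ps and $B=1$~T, the ratios (\ref{small}) are at most about $0.2$, $0.05$, $0.004$ and $0.04$. A field of this order is advisable in practice, since it defines the spin axis and suppresses the fast zero-field relaxation of Mn.\cite{gor09} It is not the source of the splitting.

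These numbers are illustrative. Theorems~3 and 4 do not say how small their parameters must be. For $N>2$ we have proved that a stable periodic orbit exists only near threshold and at small $\varepsilon$. Joule heating, which would raise $\theta$, and lateral inhomogeneity are outside the model.

\section{Conclusion}

When the Mn ions retain the angular momentum they receive from the electrons, a paramagnetic multiple quantum well converts a dc voltage into an alternating spin current. The oscillation occurs at positive differential conductance, in as few as two wells, and survives in the model as the magnetic field tends to zero. The polarization changes sign, which distinguishes it from the domain-wall oscillations of Ref.~\onlinecite{bej03}, and no ferromagnetic well is needed. The threshold and the onset frequency are given by Eqs.~(\ref{spec}) and (\ref{window}). The predicted signatures are a giant Zeeman splitting that alternates in sign, a quarter-period lag between neighboring wells near threshold, and a charge current modulated at twice the spin frequency.

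\begin{thebibliography}{99}
\bibitem{san01} D. S\'anchez, A. H. MacDonald, and G. Platero, Phys. Rev. B {\bf 65}, 035301 (2001).
\bibitem{bej03} M. B\'ejar, D. S\'anchez, G. Platero, and A. H. MacDonald, Phys. Rev. B {\bf 67}, 045324 (2003).
\bibitem{bon05} L. L. Bonilla and H. T. Grahn, Rep. Prog. Phys. {\bf 68}, 577 (2005).
\bibitem{bon07} L. L. Bonilla, R. Escobedo, M. Carretero, and G. Platero, Appl. Phys. Lett. {\bf 91}, 092102 (2007).
\bibitem{esc09} R. Escobedo, M. Carretero, L. L. Bonilla, and G. Platero, New J. Phys. {\bf 11}, 013033 (2009); Phys. Rev. B {\bf 80}, 155202 (2009).
\bibitem{woj12} P. W\'ojcik, J. Adamowski, M. Wo{\l}oszyn, and B. J. Spisak, arXiv:1210.2280 (2012).
\bibitem{ert08} C. Ertler and J. Fabian, Phys. Rev. Lett. {\bf 101}, 077202 (2008).
\bibitem{ert10} C. Ertler, W. P\"otz, and J. Fabian, arXiv:1005.2087 (2010).
\bibitem{dya72} M. I. Dyakonov and V. I. Perel, JETP Lett. {\bf 16}, 398 (1972).
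\bibitem{rud07} M. S. Rudner and L. S. Levitov, Phys. Rev. Lett. {\bf 99}, 036602 (2007).
\bibitem{rud13} M. S. Rudner and L. S. Levitov, Phys. Rev. Lett. {\bf 110}, 086601 (2013).
\bibitem{qi06} Y. Qi, Z.-G. Yu, and M. E. Flatt\'e, Phys. Rev. Lett. {\bf 96}, 026602 (2006).
\bibitem{fru21} M. Fruchart, R. Hanai, P. B. Littlewood, and V. Vitelli, Nature {\bf 592}, 363 (2021).
\bibitem{han25} R. Hanai, D. Ootsuki, and R. Tazai, Nat. Commun. {\bf 16}, 8195 (2025).
\bibitem{kne06} M. K. Kneip {\it et al.}, Phys. Rev. B {\bf 73}, 045305 (2006).
\bibitem{fen79} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\bibitem{gor09} M. Goryca {\it et al.}, Phys. Rev. Lett. {\bf 102}, 046408 (2009).
\end{thebibliography}

\end{document}
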